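# Sharp criteria for self-trapping of light in the open anisotropic Dicke dimer and in cavity arrays

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine analytically when two lossy anisotropic Dicke cavities can hold unequal photon populations indefinitely. At strong atom-photon coupling, the semiclassical equations have a stable imbalanced steady state if and only if the hopping lies below a critical value, which we obtain in closed form. The imbalance is then asymptotically complete, and all partially imbalanced steady states are unstable. The result includes a new self-trapped phase, free of population inversion, in which the co-rotating coupling dominates. We extend the criterion to arrays of any geometry with bounded coordination number. It yields exponentially many stable patterns of localized light, above a coupling that does not depend on the size of the array. Finally, we show that self-trapping does not require strong coupling. Stable self-trapped limit cycles exist at arbitrarily weak coupling, and we give their polarizations, imbalance and stability boundary explicitly.

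*Introduction:* Coupled cavities combine tunnelling, nonlinearity and loss, and so support states with no equilibrium counterpart. One example is self-trapping, in which identical sites keep unequal populations. It is familiar from condensates and circuit QED [1,2], where losses usually limit its lifetime. Vivek, Mondal, Chakraborty and Sinha [3] found that it can be permanent in a dimer of anisotropic Dicke models with photon loss. They located a stable self-trapped (ST) steady state for dominant counter-rotating coupling, and a narrow neighbouring region of self-trapped limit cycles (STLC). Both the stability region and the cycles were obtained numerically.

Related work has concentrated on other states. A single anisotropic cavity can be bistable between normal and superradiant phases [4,5]. Isotropic dimers and rings support several superradiant configurations [6–8]. Anisotropic trimers have frustrated phases and states with one unexcited cavity [9,10]. Patterns of bistable units are known to survive sufficiently weak coupling between the units [11], but that argument does not locate the hopping at which they are lost. To our knowledge, no analytic stability criterion for self-trapping in this model is available.

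In this letter we derive such criteria, without assuming that the hopping is small. We classify the stable imbalanced steady states of the dimer at strong coupling, extend the stability criterion to arrays, and construct STLCs at weak coupling. The proofs are given in the supplementary material.

*Model and semiclassical analysis:* We place identical cavities on a finite graph with adjacency matrix $A$ and maximal degree $D$. The dimer is a single bond between sites L and R. With $\Omega=\omega-JA$ and collective spins of length $S$,

$$
\hat H=\sum_{ij}\Omega_{ij}\hat a_i^\dagger\hat a_j+\sum_i\Big[\omega_0\hat S_{zi}+\frac{\lambda_-\hat a_i^\dagger\hat S_{i-}+\lambda_+\hat a_i^\dagger\hat S_{i+}+{\rm h.c.}}{\sqrt{2S}}\Big].
$$

Each field decays at rate $\kappa$. For $S\to\infty$, the scaled fields $\alpha_i=(x_i+ip_i)/\sqrt2$ and the unit spins $\mathbf s_i=(s_{xi},s_{yi},z_i)$ obey [3]

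$$
\begin{aligned}
\dot\alpha&=-(\kappa+i\Omega)\alpha-\tfrac{i}{\sqrt2}(\lambda_-s^-+\lambda_+s^+),\\
\dot{\mathbf s}_i&=\big((\lambda_-+\lambda_+)x_i,\;(\lambda_+-\lambda_-)p_i,\;\omega_0\big)\times\mathbf s_i ,
\end{aligned}\tag{1}
$$

where $s^\pm=s_x\pm is_y$. All our statements concern Eq. (1), with positive parameters and $\lambda_+\ne\lambda_-$.

A steady state is called stable if all eigenvalues of its linearization have negative real part, and unstable if one has positive real part. The photon numbers are $n_i=|\alpha_i|^2$, and the imbalance is $Z_p=(n_L-n_R)/(n_L+n_R)$. We write

$$
g=\lambda_-+\lambda_+,\qquad r=\frac{\lambda_--\lambda_+}{g},\qquad \tau={\rm sgn}\,r,\qquad \Lambda=\frac{\lambda_+^2+\lambda_-^2}{|\lambda_+^2-\lambda_-^2|}.
$$

Strong and weak coupling mean $g\to\infty$ and $g\to0$, with $r$ and all other parameters fixed.

*Self-trapping phenomenon:* Let $q<q_+$ be the roots of

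$$
q^2-2\Lambda\omega q+\omega^2+\kappa^2=0. \tag{2}
$$

They are real and distinct when $2\omega\lambda_+\lambda_->\kappa|\lambda_+^2-\lambda_-^2|$. In that case we define

$$
J_c=\frac{\omega q}{\sqrt{q^2+\kappa^2}},\qquad
J_H^2=\frac{\omega^2q\,(q-\omega_0)(q_+-\omega_0)}{q_+(q^2+\kappa^2)-\omega_0\omega^2}. \tag{3}
$$

The critical hopping is

$$
J_*=\begin{cases}J_c,&\lambda_->\lambda_+,\\ J_H,&\lambda_+>\lambda_-\text{ and }q>\omega_0,\\ 0,&\text{otherwise, or if }q\text{ is not real.}\end{cases}\tag{4}
$$

We exclude the borderline parameters $q=q_+$, $q=\omega_0$ and $J=J_H,J_c,J_c^+$, where $J_c^+$ is $J_c$ with $q_+$ in place of $q$.

**Result 1.** *Consider the dimer with $J<\omega$, and fix $\delta_0>0$. For all sufficiently large $g$:*

*(a) If $J<J_*$, there are four stable ST steady states, related by parity and exchange. They have $|Z_p|=1-O(g^{-4})$. The occupied cavity has $n\simeq|\lambda_+^2-\lambda_-^2|/(2\omega q)$, and the other cavity has $z\to-\tau\sqrt{1-J^2/J_c^2}$.*

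*(b) Every other steady state that contains photons and has $|Z_p|\ge\delta_0$ is unstable. In particular, there is no stable self-trapping in a steady state for $J>J_*$.*

The mechanism is screening. One cavity is *bright*, that is, superradiant. The spin of the other, *dark*, cavity tilts until its radiation cancels the incoming field, as in the resonantly driven Jaynes-Cummings model below threshold [12]. At $J=J_c$ this spin reaches the equator and can screen no further. For $\lambda_+>\lambda_-$ the dark spin must be inverted, and an oscillatory instability occurs earlier, at $J_H<J_c$. For $\lambda_->\lambda_+$ both spins have $z_i<0$. This second phase is not among the stable states reported in Ref. [3].

We can compare Eq. (4) with the points simulated in Ref. [3], where $(\omega,\omega_0,\kappa,J)=(2.7,0.9,0.9,1)$.

| $(\lambda_-,\lambda_+)$ | $J_*$ from Eq. (4) | State reported in Ref. [3] |
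|---|---|---|
| (0.8, 2.9) | 1.91 | stable ST |
| (1.0, 2.25) | 1.29 | stable ST |
| (1.15, 2.4) | 1.05 | stable ST |
| (1.15, 2.12) | 0 | STLC |

The criterion $J<J_*$ agrees with all four. This is only a consistency check, since Result 1 is asymptotic in $g$.

*Multistability in cavity arrays:* Let $q<q_+$ be real. A *pattern* assigns $\eta_i=\pm1$ to a nonempty set of bright sites, no two of them adjacent, and $\eta_j=0$ to the remaining dark sites. The sign of $\eta_i$ selects the sign of the superradiant field.

We sort the dark sites into classes according to the integer $m=|(A\eta)_j|$, which measures the net incoming field, and we assume $mJ\neq J_c$. Let $A_m$ be the adjacency matrix restricted to class $m$. Consider the conditions

$$q+\tau\omega_0>0,\tag{5a}$$

$$\zeta_m^2\equiv1-m^2J^2/J_c^2>0,\tag{5b}$$

$$\zeta_m^2(\kappa^2+\omega'^2)+\omega_0^2+\tau\omega_0\omega'\Big(2\Lambda-\frac{m^2J^2}{\omega q}\Big)>0,\tag{5c}$$

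for every class $m$ that occurs and every eigenvalue $\omega'$ of $\omega-JA_m$. We take $\zeta_m>0$.

**Result 2.** *If conditions (5) hold, the pattern is realized by a stable steady state for all $g>g_0$. Its dark spins have $z_j\to-\tau\zeta_m$. At distance $l$ from the bright set, the photon number is at most $(c/g^2)^{2l}$ times that of a bright site. The constants $g_0$ and $c$ depend only on $\omega,\omega_0,\kappa,J,r,D$ and a lower bound for the left side of (5c). If one of the inequalities is strictly reversed, the corresponding state is absent or unstable at large $g$.*

For $\lambda_->\lambda_+$ and $DJ<J_c$, *every* pattern satisfies (5). Indeed $J_c<\omega$ gives $\omega'>0$, and the bracket in (5c) is positive by Eq. (S9) below. The left side of (5c) therefore exceeds $\omega_0^2$.

For $\lambda_+>\lambda_-$ and $q>\omega_0$, the left side of (5c) equals $(q-\omega_0)(q_+-\omega_0)>0$ at $J=0$. All patterns are then stable below a hopping that is independent of the graph at fixed $D$.

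In either case, an array of $V$ sites has at least $3^{V/(D+1)}-1$ coexisting stable patterns, since it contains at least $V/(D+1)$ mutually nonadjacent sites. On an open chain the count, including the empty pattern, obeys $a_V=a_{V-1}+2a_{V-2}$. This gives $[2^{V+2}-(-1)^V]/3-1$ patterns.

*Self-trapped limit cycle:* For $g^2<\kappa\omega_0$ no steady state contains photons, so any self-trapping must be time dependent. At weak coupling the spins precess at nearly $\omega_0$. A photon mode of frequency $\omega'$ acts on them through

$$
K(\omega')=\frac{\lambda_-^2}{\kappa+i(\omega'-\omega_0)}-\frac{\lambda_+^2}{\kappa-i(\omega'+\omega_0)} .
$$

Eliminating the field in this way is standard for a single cavity [13]. For the dimer we put

$$
k=\gamma+i\nu=\frac{K(\omega-J)+K(\omega+J)}2,\qquad k'=\gamma'+i\nu'=\frac{K(\omega-J)-K(\omega+J)}2,
$$

and

$$
\begin{gathered}
y=-\frac{\gamma'\nu'}{\gamma},\qquad w=y+\nu,\qquad \Delta^2=(\gamma'^2-\gamma^2)\Big(1+\frac{\nu'^2}{\gamma^2}\Big),\\
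\mathcal N=w^2+\Delta^2+2|w/y|(\gamma'^2+y^2).
\end{gathered}
$$

**Result 3.** *Suppose that $0<|\gamma|<|\gamma'|$, that $wy<0$, and that*

$$
(\gamma^2+\nu'^2)\big(w^2+2|wy|+\Delta^2\big)>2\gamma^2w^2. \tag{6}
$$

*These conditions do not depend on $g$. For all sufficiently small $g$, the dimer has two asymptotically stable limit cycles, one for each sign of $\Delta$, with*

$$
z_{L,R}=-{\rm sgn}(\gamma w)\,\frac{w\mp\Delta}{\sqrt{\mathcal N}}+O(g^2). \tag{7}
$$

*Thus $|z_L|\ne|z_R|$ at all times. If (6) is strictly reversed, the cycles exist but are unstable. The time-averaged photon imbalance is*

$$
\langle n_L-n_R\rangle=\frac{z_L^2-z_R^2}{2\nu'}\Big[J|\pi_-+\pi_+|^2+2\kappa\,{\rm Im}(\pi_-\pi_+^*)\Big]+O(g^4), \tag{8}
$$

*where $\pi_\mp=\lambda_\mp^2/(u_\mp\pm2i\kappa J)$ and $u_\mp=\kappa^2+(\omega\mp\omega_0)^2-J^2$. The bracket is positive whenever $u_->0$ and $u_-^{-1}+u_+^{-1}<\kappa^{-2}$.*

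The inequality $|\gamma|<|\gamma'|$ says that one photon mode de-excites the atoms while the other pumps them. Condition (6) holds automatically if $|\nu'|\ge|\gamma|$. Symmetry-broken cycles of two ensembles also occur in a single cavity with detuned, incoherently pumped atoms [14]. Here the atoms are identical and photon loss is the only dissipation.

For the frequencies of Ref. [3], in units of $\lambda_-^2$ and with $\varrho=\lambda_+^2/\lambda_-^2$,

$$
\begin{aligned}
\gamma&\approx0.3624-0.0799\varrho,&\gamma'&\approx0.2583-0.0390\varrho,\\
\nu&\approx-0.4377-0.2764\varrho,&\nu'&\approx-0.1140-0.0670\varrho .
\end{aligned}
$$

All hypotheses of Result 3, including those for a nonzero photon imbalance, hold for $1.60\le\lambda_+/\lambda_-\le2.05$. A whole wedge of stable STLCs therefore reaches the origin of the $\lambda_-$–$\lambda_+$ plane. At $\varrho=3$, Eq. (7) gives the polarizations $-0.56$ and $-0.87$. The mean photon numbers, from Eq. (S12), are $0.129\lambda_-^2$ and $0.016\lambda_-^2$. Their ratio of about eight persists as the coupling tends to zero.

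*Discussion:* Self-trapping in this model arises by two mechanisms. At strong coupling it is stationary and due to screening. It occurs for both signs of the anisotropy and extends to arrays of any size. At weak coupling it is oscillatory and due to the opposite action of the two photon modes on the atoms. Independent control of $\lambda_\pm$ has been achieved in single cavities [15], and the second mechanism avoids the need to reach the superradiant threshold.

Our criteria are sharp in the two limits, but we have not computed explicit bounds on the couplings at which they set in. Intermediate coupling, the chaotic attractors of Ref. [3], and quantum lifetimes at finite $S$ are not treated here.

---

# SUPPLEMENTARY MATERIAL

## I. Steady states at strong coupling

Set $\epsilon=g^{-2}$, $U_i=(x_i,p_i)/g$, $\sigma_i=(s_{xi},s_{yi})$, and

$$
G={\rm diag}(1,-r),\qquad I=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.
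$$

We often use $XIX^T=(\det X)I$ for $2\times2$ matrices. Equation (1) becomes

$$
\dot U=-\kappa U+I(\Omega U+G\sigma),\qquad \dot{\mathbf s}_i=(g^2GU_i,\omega_0)\times\mathbf s_i .
$$

In a steady state each spin is parallel or antiparallel to its field, so $z_i\ne0$ and

$$
(\Omega+\kappa I)U+G\sigma=0,\qquad GU_i=-\beta_i\sigma_i,\qquad \beta_i=-\epsilon\omega_0/z_i. \tag{S1}
$$

Eliminating $\sigma$ gives

$$
U_j=-\frac{\epsilon\omega_0}{z_j}\,G^{-2}\big[(\Omega+\kappa I)U\big]_j. \tag{S2}
$$

This implies $\kappa\|U\|\le g^2\|U\|/\omega_0$, so $U=0$ when $g^2<\kappa\omega_0$. We also define

$$
M_i=G(1-\sigma_i\sigma_i^T)G,\qquad T_i={\rm tr}\,M_i=1+r^2-|G\sigma_i|^2 .
$$

**A bright site.** At $\epsilon=0$, a site with $U\neq0$ has $z=0$ and $|\sigma|=1$. If its neighbours carry no field, then

$$
(\omega+\kappa I)U_*=G^2U_*/\beta,\qquad |GU_*|=\beta .
$$

The determinant condition is Eq. (2), with $\beta=|r|/q$ or $\beta=|r|/q_+$. It fixes $U_*$ up to sign. The following identities hold for either root, and we write them for $q$:

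$$
|U_*|^2=\beta/\omega,\qquad |G^{-1}U_*|=1/J_c,\qquad \omega T_*=r^2/\beta=|r|q. \tag{S3}
$$

The first follows by taking the scalar product with $U_*$. For the second, multiply by $G^{-1}$ to get $\omega G^{-1}U_*=(\beta^{-1}+\kappa I/r)GU_*$ and take norms. The third follows from $|G\sigma_*|^2=(\omega^2+\kappa^2)|U_*|^2$ and Eq. (2). Since $\det M_*=0$,

$$
\det\big[\omega+(\mu+\kappa)I-M_*/\beta\big]=\mu^2+2\kappa\mu+\kappa^2+\omega^2-q^2. \tag{S4}
$$

Because $qq_+=\omega^2+\kappa^2$, both zeros of (S4) have negative real part for the root $q$. For the root $q_+$, one zero is positive.

**Patterns.** At $\epsilon=0$ take $U_i=\eta_iU_*$. On a dark site, Eq. (S1) requires $G\sigma_j=J(A\eta)_jU_*$, so $|\sigma_j|=mJ/J_c$. This is impossible if (5b) is reversed.

If (5b) holds, choose the unknowns as follows:

- On bright sites use $U_i$, with $\sigma_i=-GU_i/(|GU_i|^2+\epsilon^2\omega_0^2)^{1/2}$.
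- On dark sites use $\sigma_j$, with $z_j=\pm(1-|\sigma_j|^2)^{1/2}$ and $U_j=\epsilon\omega_0G^{-1}\sigma_j/z_j$.

The first equation of (S1) is then smooth at $\epsilon=0$. Its Jacobian is block triangular. The bright diagonal blocks $\omega+\kappa I-M_*/\beta$ are invertible by (S4), and the dark diagonal blocks equal $G$.

We apply the implicit function theorem in the maximum norm over sites, as in Ref. [11]. For either root and each choice of the signs of $z_j$, it gives a locally unique solution within $O(\epsilon)$ of the limit. The constants depend on the graph only through $D$.

Let $m_l$ be the maximum of $|U_j|$ at distance at least $l$ from the bright set. Equation (S2) gives $m_l\le c\epsilon\, m_{l-1}$ for $l\geq 1$, which proves the localization bound. The bright photon number $g^2|U_*|^2/2$ follows from (S3).

## II. Stability analysis

### Linearized equations

Let $u=\delta U$. Let $v_i$ contain the components of $\delta\mathbf s_i$ in an orthonormal tangent frame with $\mathbf e_1\times\mathbf e_2=\mathbf s_i$. Write $G\,\delta\sigma_i=C_iv_i$. Then $C_iC_i^T=M_i$ and $d_i\equiv\det C_i=-rz_i\neq0$.

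Site-dependent quantities without an index denote block-diagonal matrices. Fluctuations proportional to $e^{\mu t}$ obey

$$
[\Omega+(\mu+\kappa)I]u+Cv=0,\qquad (\epsilon\mu-\beta I)v=IC^Tu. \tag{S5}
$$

We eliminate $v$ in two ways. On bright sites we solve the second equation:

$$
[\omega+(\mu+\kappa)I+\chi_i]u_i=J(Au)_i,\qquad \chi_i=\frac{-\beta_iM_i+\epsilon\mu d_iI}{\beta_i^2+\epsilon^2\mu^2}. \tag{S6}
$$

On dark sites we multiply the second equation by $C$, use $CIC^{-1}=MI/d$, and substitute $Cv$ from the first:

$$
\big[(\mu-IQ)(\mu+\kappa-I\Omega)u+g^2d\,u\big]_j=0,\qquad Q_j=\frac{\omega_0M_j}{rz_j^2}. \tag{S7}
$$

Both forms are exact. Norms below are Euclidean. Since $\|A\|\le D$, the estimates in the next two subsections are uniform in the graph.

### Precession of the bright spins

The bright spins precess at frequency $O(g^2)$ but are damped at a rate $O(g^{-4})$. We find this rate from the symplectic form, as in the theory of Krein signatures.

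**Lemma.** *Let $B$ be a set of mutually nonadjacent sites on which $\beta_i\to\beta\ne0$ and $T_i\to T$. Suppose $|\beta_j|$ stays away from $|\beta|$ on the other sites. Then there is an eigenvalue with $\epsilon\mu\to i\beta$, and every such eigenvalue satisfies*

$$
{\rm Re}\,\mu=-\frac{\kappa\epsilon^2}{\beta^3}\big[r\omega_0+\omega T+o(1)\big]. \tag{S8}
$$

*Proof.* Up to $O(\epsilon)$, the linearized matrix multiplied by $\epsilon$ is block triangular, with diagonal blocks $0$ and $\beta_jI$. This gives existence.

Normalize $\|v\|=1$, and put $f=Cv$ and $\tilde\mu=\mu+\kappa$. The first equation of (S5) gives

$$
u=\tilde\mu^{-1}\big[I-\Omega/\tilde\mu+O(\epsilon^2)\big]f=O(\epsilon).
$$

The second then shows that $v=O(\epsilon)$ outside $B$, and that $Iv=iv+O(\epsilon)$ on $B$. Using $d_i=\epsilon r\omega_0/\beta_i$, we obtain

$$
f^\dagger If=\sum_jd_j\,v_j^\dagger Iv_j=\frac{i\epsilon r\omega_0}{\beta}+o(\epsilon),\qquad f^\dagger\Omega f=\frac{\omega T}{2}+o(1).
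$$

The second relation uses the absence of bonds within $B$. It follows that

$$
u^\dagger Iu=\frac{1}{|\tilde\mu|^2}f^\dagger\Big[I+\frac{2i\,{\rm Im}\,\tilde\mu}{|\tilde\mu|^2}\Omega+O(\epsilon^2)\Big]f=\frac{i\epsilon^3}{\beta^3}\big[r\omega_0+\omega T+o(1)\big].
$$

Now multiply the two equations (S5) by $u^\dagger$ and $v^\dagger I$, add them, and take the imaginary part. This gives the exact identity

$$
({\rm Re}\,\mu+\kappa)\,{\rm Im}(u^\dagger Iu)+\epsilon\,{\rm Re}\,\mu\;{\rm Im}(v^\dagger Iv)=0 .
$$

Since ${\rm Im}(v^\dagger Iv)\to1$, Eq. (S8) follows. ∎

For a pattern, (S3) gives $r\omega_0+\omega T_*=|r|(q+\tau\omega_0)$. This is the origin of condition (5a).

### Proof of stability

Assume (5). Take the root $q$ and the signs $z_j\to-\tau\zeta_m$. On class $m$ we then have $d_j=d_m+O(\epsilon)$, where the numbers $d_m=|r|\zeta_m>0$ are distinct. Also $Q_j=Q_m+O(\epsilon)$, with one matrix $Q_m$ for the whole class. By (S3),

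$$
\frac{T_m}{|r|}=2\Lambda-\frac{m^2J^2}{\omega q}>0,\qquad {\rm tr}\,Q_m=\frac{\omega_0T_m}{r\zeta_m^2},\qquad \det Q_m=\frac{\omega_0^2}{\zeta_m^2}. \tag{S9}
$$

Here $T_m>0$ because $M_j$ is positive definite. Hence the left side of (5c) equals $\zeta_m^2[\kappa^2+\det(\omega'+Q_m)]$.

Suppose that an eigenvalue has ${\rm Re}\,\mu\ge0$. We derive a contradiction for large $g$.

**Case $|\mu|\ge\beta g^2/2$.** Equation (S5) gives $\|u\|=O(\epsilon)\|v\|$, and then $\epsilon\mu=\pm i\beta+O(\epsilon)$. By the Lemma, complex conjugation and (5a), ${\rm Re}\,\mu<0$.

**Case $|\mu|<\beta g^2/2$.** Now $\chi_i=O(1)$. Write $u_{\rm b}$ and $u_{\rm d}$ for the bright and dark parts of $u$. Choose $c_0>0$ so small that

$$
|\mu^2+g^2d_m|<c_0(g^2+|\mu|^2)
$$

can hold for at most one $m$, and only when $|\mu|$ is of order $g$.

If it holds for no $m$, the diagonal terms $\mu^2+g^2d_j$ dominate (S7), whose other terms are $O(1+|\mu|)$. Therefore

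$$
\|u_{\rm d}\|\le c\,\frac{1+|\mu|}{g^2+|\mu|^2}\,\|u_{\rm b}\|. \tag{S10}
$$

If it holds for class $m$, divide (S7) by $\mu$. The other classes have diagonal entries of order $g$ and couplings of order one, so they can be eliminated. What remains on class $m$ is the operator

$$
\varpi+\kappa-I(Q_m+\omega-JA_m)+O(1/g),\qquad \varpi=\mu+g^2d_m/\mu, \tag{S11}
$$

with a source of size $O(\|u_{\rm b}\|)$. Note that ${\rm Re}\,\varpi\ge0$.

An orthogonal diagonalization of $A_m$ splits the leading part of (S11) into $2\times2$ blocks. Their eigenvalues are

$$
\varpi+\kappa\pm\sqrt{-\det(\omega'+Q_m)} .
$$

By (5c), the real parts are bounded below by a positive constant. The blocks minus $\varpi$ are bounded, so (S11) has a uniformly bounded inverse.

In both situations $\|u_{\rm d}\|\le c\|u_{\rm b}\|$. Moreover $u\neq0$, since $C$ is invertible, and so $u_{\rm b}\ne0$. Equation (S6) now forces $\mu=O(1)$. Then (S10) applies and gives $\|u_{\rm d}\|=O(\epsilon)\|u_{\rm b}\|$. Equation (S6) reduces to

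$$
[\omega+(\mu+\kappa)I-M_*/\beta+O(\epsilon)]u_{\rm b}=0 .
$$

This contradicts (S4) for ${\rm Re}\,\mu\geq 0$, and stability is proved.

### Instabilities

Fix the graph. We use Hurwitz's theorem: an isolated zero of a locally uniform limit of analytic functions is a limit of their zeros. In the first three cases below we apply it to the determinant of the system (S6), (S7), after rescaling its rows.

1. **The root $q_+$.** Keep $\mu$ bounded and divide the dark rows by $g^2$. The limit is a nonzero multiple of a power of (S4), which has a positive zero.

2. **A dark spin of the wrong sign, $d_j<0$.** Put $\mu=g\mu'$. Divide the dark rows by $g^2$ and the bright rows by $g$. The limit contains the factor $(\mu'^2+d_j)^2$, which has a positive zero.

3. **Condition (5c) reversed.** Put $\mu=ig\sqrt{d_m}+\mu'$, so that $\varpi\to2\mu'$. Divide the rows of class $m$ by $\mu$, the other dark rows by $g^2$, and the bright rows by $g$. The limit is a nonzero multiple of $\det[2\mu'+\kappa-I(Q_m+\omega-JA_m)]$, which has a positive zero.

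4. **Condition (5a) reversed.** The Lemma gives ${\rm Re}\,\mu>0$.

This completes the proof of Result 2.

For the dimer, $m=1$ and $\omega'=\omega$. If $\tau=1$, conditions (5) reduce to $J<J_c$. If $\tau=-1$, they require $q>\omega_0$, and the left side of (5c) becomes

$$
(q-\omega_0)(q_+-\omega_0)-J^2\,\frac{q_+(q^2+\kappa^2)-\omega_0\omega^2}{\omega^2q}.
$$

This is positive at $J=0$. At $J=J_c$ it equals $\omega_0(\omega_0-q-q_++J_c^2/q)$, which is negative because $J_c^2/q<\omega^2/q<q_+$. It therefore changes sign at $J_H<J_c$. This proves Result 1(a).

## III. Absence of other stable self-trapped states in the dimer

Suppose Result 1(b) fails along a sequence $g\to\infty$. By (S1), $U$ is bounded, so we may assume that $U$ and the spins converge.

**Both fields tend to zero.** Then $\sigma\to0$ and $|z_i|\to1$. Equation (S2) forces $U=0$ for large $g$, so the state contains no photons.

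**Exactly one field tends to zero.** The limit is a bright-dark solution of Sec. I. Its dark spin has $z\ne0$, because $J\neq J_c,J_c^+$. By local uniqueness, the states are those constructed there. By Sec. II they are unstable, unless they are the states of Result 1(a).

**Neither field tends to zero.** In the limit, $\beta_i\neq0$ and $\sigma_i=(\cos\phi_i,\sin\phi_i)$. Put $t_i=(-\sin\phi_i,\cos\phi_i)$. Equation (S1) reads $(\Gamma\sigma)_i=\beta_i\sigma_i$, where

$$
\Gamma=G(\Omega+\kappa I)^{-1}G=(\Omega G^2+\kappa rI)(\Omega^2+\kappa^2)^{-1}.
$$

The diagonal and off-diagonal blocks of $\Gamma$ are $a_0G^2+b_0I$ and $a_1G^2+b_1I$, with

$$
a_0\pm a_1=\frac{\omega\mp J}{(\omega\mp J)^2+\kappa^2}>0,\qquad b_0\pm b_1=\frac{\kappa r}{(\omega\mp J)^2+\kappa^2}.
$$

The angles solve $F_i\equiv t_i\cdot(\Gamma\sigma)_i=0$. With $\phi_\pm=\phi_L\pm\phi_R$, $e_\pm=(1\pm r^2)/2$ and $Y=e_-\sin\phi_+$, we have

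$$
\begin{aligned}
-\tfrac12(F_L+F_R)&=(a_0Y+b_1)\cos\phi_-+a_1Y+b_0,\\
-\tfrac12(F_L-F_R)&=(a_0e_-\cos\phi_++a_1e_+)\sin\phi_- .
\end{aligned}
$$

If $\sin\phi_-=0$, then $U_R=\pm U_L$ and $Z_p\to0$, which is excluded. Hence $a_0e_-\cos\phi_++a_1e_+=0$, and differentiation gives

$$
\det\frac{\partial(F_L,F_R)}{\partial(\phi_L,\phi_R)}=-4a_0Y(a_0Y+b_1)\sin^2\phi_- .
$$

This determinant is negative. To see this, put $P_\pm=(a_0\pm a_1)Y\pm(b_0\pm b_1)$. The equation $F_L+F_R=0$ reads

$$
(1+\cos\phi_-)P_+=(1-\cos\phi_-)P_- .
$$

The $P_\pm$ cannot both vanish, so they are nonzero and share a sign. Both $a_0Y+b_1=(P_++P_-)/2$ and $Y$ have that sign, the latter being a positive multiple of $|b_0-b_1|P_++|b_0+b_1|P_-$.

*Suppose $\beta_L\beta_R>0$.* For bounded $\mu$, the determinant of (S6) tends to the real monic quartic

$$
p(\mu)=\det[\Omega+(\mu+\kappa)I-M/\beta].
$$

We have $M_i=Gt_it_i^TG$ and $\partial F_i/\partial\phi_j=t_i\cdot\Gamma_{ij}t_j-\beta_i\delta_{ij}$. The matrix determinant lemma then gives

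$$
p(0)=\frac{\det(\Omega+\kappa I)}{\beta_L\beta_R}\,\det\frac{\partial(F_L,F_R)}{\partial(\phi_L,\phi_R)}<0 .
$$

So $p$ has a positive zero, and the states are unstable for large $g$.

*Suppose instead $\beta_L>0>\beta_R$,* after exchanging labels if necessary. Put $\xi_i=G^{-1}\sigma_i$, so that $T_i=r^2|\xi_i|^2$. The scalar product of (S1) with $\xi_L$ gives

$$
\omega\beta_L|\xi_L|^2-J\beta_R\,\xi_L\cdot\xi_R=1,
$$

and likewise with L and R exchanged. Therefore

$$
\beta_{L,R}=\frac{\omega|\xi_{R,L}|^2+J\,\xi_L\cdot\xi_R}{\omega^2|\xi_L|^2|\xi_R|^2-J^2(\xi_L\cdot\xi_R)^2}.
$$

Since $J<\omega$, the denominator is positive and $\beta_L+\beta_R>0$. Thus $|\beta_L|\ne|\beta_R|$, and the Lemma applies to each site separately. Absence of instability would require

$$
r\omega_0+\omega T_L\ge0\ge r\omega_0+\omega T_R .
$$

But $\beta_L>\beta_R$ implies $T_R>T_L$. This contradiction proves Result 1(b).

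## IV. Self-trapped limit cycle at weak coupling

### Reduction to the averaged equations

Write $\alpha=\alpha^0+ga$, where

$$
\alpha^0=-\frac{i}{\sqrt2}\Big[\frac{\lambda_-}{\kappa+i(\Omega-\omega_0)}\,s^-+\frac{\lambda_+}{\kappa+i(\Omega+\omega_0)}\,s^+\Big]. \tag{S12}
$$

Equation (1) gives $\dot a=-(\kappa+i\Omega)a+O(g^2)$ and

$$
\dot s^-=-i\omega_0s^-+z\,[K(\Omega)s^-+\tilde Ks^+]+O(g^2|a|),
$$

with a constant matrix $\tilde K=O(g^2)$.

Away from the poles, we use the phase of $s_L^-$ as the independent variable. The remaining spin variables are $X=(z_L,z_R,\arg(s_R^-/s_L^-))$. The $\tilde K$ terms average to zero over one turn. The return map is therefore

$$
\begin{aligned}
X&\mapsto X+\frac{2\pi g^2}{\omega_0}\big[\mathcal F(X)+O(|a|)+O(g^2)\big],\\
a&\mapsto e^{-2\pi(\kappa+i\Omega)/\omega_0}a+O(g^2),
\end{aligned}
$$

with smooth remainders. Here $g^2\mathcal F$ is the vector field induced on $X$ by the averaged equations

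$$
\dot s_i=z_iP_is_i,\quad \dot z_i=-(1-z_i^2)\,{\rm Re}P_i,\quad P_L=k+k'\frac{s_R}{s_L},\quad P_R=k+k'\frac{s_L}{s_R}, \tag{S13}
$$

where $s_i=e^{i\omega_0t}s_i^-$.

Divide the displacement of $X$ by $g^2$ and apply the implicit function theorem. Each nondegenerate zero of $\mathcal F$ gives a fixed point of the map within $O(g^2)$, and hence a periodic orbit of Eq. (1).

Four multipliers of this orbit stay strictly inside the unit circle, because $\kappa>0$. The other three are $1+2\pi\mu_j/\omega_0+o(g^2)$, where $\mu_j$ are the eigenvalues of $g^2\,\partial\mathcal F/\partial X$. It thus suffices to find a hyperbolic zero of $\mathcal F$ and determine its stability.

### Explicit solution

Put $y_{L,R}=y\pm\Delta$, $w_{L,R}=w\pm\Delta$ and $\varsigma=-{\rm sgn}(\gamma w)$. The definitions of $y$ and $\Delta$ give

$$
(iy_L-\gamma)(iy_R-\gamma)=k'^2 .
$$

Take

$$
\frac{s_R}{s_L}=\frac{iy_L-\gamma}{k'},\qquad z_{L,R}=\frac{\varsigma\,w_{R,L}}{\sqrt{\mathcal N}} .
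$$

Then $P_i=iw_i$, so the $z_i$ are constant. Both spins rotate at the common frequency $z_iw_i=\varsigma(w^2-\Delta^2)/\sqrt{\mathcal N}\equiv\delta$.

It remains to check the spin lengths. Using $wy<0$, we find

$$
1-z_{R,L}^2=\frac{|w/y|}{\mathcal N}\big(|k'|^2+\gamma^2+y_{L,R}^2\big)>0 .
$$

Since $(\gamma^2+y_L^2)(\gamma^2+y_R^2)=|k'|^4$, the ratio of these two quantities is $(\gamma^2+y_L^2)/|k'|^2=|s_R/s_L|^2$, as required. This establishes Eq. (7).

### Stability

Let $\ell_1+i\ell_2$ be the variation of $\ln(s_R/s_L)$, and let $W$ be the variation of $w_Rz_R-w_Lz_L$ at fixed $w_i$. Define

$$
\rho_i=w_i(1-z_i^2),\qquad \Sigma=\gamma(z_L+z_R),\qquad \Xi=z_Ly_L+z_Ry_R .
$$

The triple $(\ell_1,\ell_2,W)$ is a set of coordinates for the variations of $X$, because

$$
z_L\rho_R-z_R\rho_L=-4\varsigma w\Delta/\sqrt{\mathcal N}\ne0 .
$$

Linearizing (S13) gives

$$
\begin{aligned}
\dot\ell_1&=\Sigma\ell_1+\Xi\ell_2,\qquad \dot\ell_2=-\Xi\ell_1+\Sigma\ell_2+W,\\
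\dot W&=-\gamma(\rho_L+\rho_R)\ell_1-(\rho_Ly_L+\rho_Ry_R)\ell_2 .
\end{aligned}
$$

The constant term of the characteristic polynomial is $\gamma(y_L-y_R)(z_L\rho_R-z_R\rho_L)=-4\Sigma\Delta^2$. The polynomial is therefore

$$
\mu^3-2\Sigma\mu^2+\Theta\mu-4\Sigma\Delta^2,\qquad \Theta=\Sigma^2+\Xi^2+\rho_Ly_L+\rho_Ry_R .
$$

Our choice of $\varsigma$ gives $\Sigma=-2|\gamma w|/\sqrt{\mathcal N}<0$, so the zero of $\mathcal F$ is nondegenerate. By the Routh-Hurwitz criterion it is stable for $\Theta>2\Delta^2$ and unstable for $\Theta<2\Delta^2$.

Substituting $\Xi=2\varsigma(wy-\Delta^2)/\sqrt{\mathcal N}$ and $\rho_Ly_L+\rho_Ry_R=2(wy+\Delta^2)-\delta\,\Xi$, we obtain

$$
\tfrac12\mathcal N(\Theta-2\Delta^2)=\Delta^2\big(w^2+2|wy|+\Delta^2\big)-2w^2(\gamma'^2-\gamma^2).
$$

This is positive exactly when (6) holds.

### Photon imbalance

Let $s_{S,A}=(s_L\pm s_R)/\sqrt2$ and $\mathcal Z=s_S^*s_A$, so that ${\rm Re}\,\mathcal Z=(z_R^2-z_L^2)/2$. The condition $\dot z_L=\dot z_R$ gives ${\rm Re}[(\gamma-i\nu')\mathcal Z]=0$. Hence

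$$
\mathcal Z=\frac{i(z_L^2-z_R^2)}{2\nu'}\,(\gamma+i\nu').
$$

Averaging $|\alpha_L|^2-|\alpha_R|^2$ with (S12) gives

$$
\langle n_L-n_R\rangle={\rm Re}[(\pi_-+\pi_+)\mathcal Z]+O(g^4).
$$

The definition of $K$ gives $\gamma-i\nu'=(\kappa+iJ)\pi_--(\kappa-iJ)\pi_+$. Substituting this yields Eq. (8).

Finally, the bracket in Eq. (8) is a positive multiple of

$$
(\lambda_-^2u_++\lambda_+^2u_-)^2+4\kappa^2J^2(\lambda_+^2-\lambda_-^2)^2-4\kappa^2(u_-+u_+)\lambda_-^2\lambda_+^2 .
$$

The first term is at least $4u_-u_+\lambda_-^2\lambda_+^2$. The sum is therefore positive when $u_->0$ and $u_-u_+>\kappa^2(u_-+u_+)$. This completes the proof of Result 3.
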